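\documentclass{article}
\usepackage{geometry,cite}
\usepackage{amsmath,amssymb}
\newcommand{\bS}{\mathbf S}
\newcommand{\bB}{\mathbf B}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\tO}{\widetilde O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{[\![#1]\!]}

\begin{document}

\begin{center}
{\Large\bf Dipolar induced anisotropy in the quantum Heisenberg model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Heisenberg ferromagnet with the full dipole-dipole interaction of strength
$g$ is treated rigorously on the sc, bcc and fcc lattices, at every fixed spin
$S\ge1/2$. The bulk ground state energy is found up to $o(g^{5/2})$. The term
of order $g^2$ gives the cubic anisotropy constant exactly in $S$, and the term
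of order $g^{5/2}$ is isotropic. For every $S$ the easy axes are proved to be
$\langle100\rangle$ on the sc lattice and $\langle111\rangle$ on the bcc and
fcc lattices.
\end{abstract}

In a cubic ferromagnet the dipolar energy of parallel spins does not depend on
their direction, so anisotropy can only come from fluctuations \cite{vv}.
Afremov and Panov \cite{ap} estimated it for Ising spins with a common axis and
a factorized distribution; their result vanishes at $T=0$. For quantum spins,
spin-wave theory predicts a nonzero constant at $T=0$ \cite{tess,ko}, whose
sign is known numerically to leading order in $1/S$ \cite{tess,syr}. Magnon
interactions were included formally, for pseudodipolar coupling, in
Ref.~\cite{cw}. Rigorous work covers the thermodynamic limit for dipoles
\cite{grif}, staggered order of lattice dipoles \cite{giu}, and the ferromagnet
without dipolar forces \cite{cgs,oai}. We know of no controlled derivation of
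the dipolar anisotropy. The exchange Hamiltonian is gapless and degenerate, and
the perturbation is not absolutely summable.

Here we give such a derivation, with no decoupling and no expansion in $1/S$,
and obtain the next order as well. In zero field, at unit density and with
spin-wave stiffness $\mathcal D$, the energy per site is
\[
E=-\frac{2\pi}3gS^2+\min_{|\bn|=1}\left[K_0+K_1(n_1^2n_2^2+n_2^2n_3^2+n_3^2n_1^2)\right]
+\frac{(4\pi gS)^{5/2}}{192\pi\,\mathcal D^{3/2}}+o(g^{5/2}).
\]
The constants $K_0,K_1\propto g^2$ come from a two-magnon problem of the kind
studied in Ref.~\cite{cw}. The $g^{5/2}$ term is the long-wavelength zero-point
energy of the Holstein--Primakoff spectrum \cite{hp}. It is the analogue of the
Lee--Huang--Yang term for the Bose gas, proved in Refs.~\cite{yy,fs}. From the
Bose gas we borrow the ideas of completing a square with the scattering
solution \cite{fs}, localizing the number of excitations \cite{ls}, and using a
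squeezed trial state \cite{esy}.

\section{Model}

Place spins $S$ on an sc, bcc or fcc lattice with unit volume per site, and let
$\cN$ be the set of the $Z$ nearest-neighbor vectors $\delta$. The Hamiltonian
is
\[
H=J\sum_{\langle xy\rangle}(S^2-\bS_x\cdot\bS_y)
+\frac g2\sum_{x\ne y}\bS_x\cdot D(x-y)\bS_y-\bB\cdot\sum_x\bS_x,\qquad
D(x)=\frac{|x|^2-3xx^{T}}{|x|^5},
\]
with $D(0)=0$. We use periodic cubes and the Ewald sum with zero demagnetizing
factor, so $\bB$ is the internal field. Thus $\hat D(k)=Q(k)-4\pi/3$ with
$Q(0)=0$. The matrix $Q$ is smooth for $k\neq0$, and $Q-4\pi\hat k\hat k^T$ is
smooth and $O(k^2)$ near $0$ \cite{ck}. Here $\hat k=k/|k|$, and $\hat k=0$ at
$k=0$. Let $E(\bB)$ be any infinite-volume limit point of the ground state
energy per site.

We set $J=1$, fix $S$ and $B_0$, and let $g\to0$ with $B=|\bB|\le B_0g$. The
symbol $\lesssim$ hides constants, and $\tO$ also hides powers of $\ln(1/g)$. A
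parameter $\eta>0$ is sent to zero last. Constants may depend on it, except in
$O(\eta g^{5/2})$. Integrals with no measure shown are normalized integrals
over the Brillouin zone. Subscripts on operators denote translates,
$(f*Y)_x=\sum_yf(x-y)Y_y$, and an omitted subscript means $x=0$. We write
$\langle x\rangle=1+|x|$.

For a translation invariant state $\omega$ put
$|Y|_\omega=\omega(Y^\dagger Y)^{1/2}$. Let $\mu_Y$ be the spectral measure of
$\omega(Y_0^\dagger Y_x)$, and $\mu$ the matrix spectral measure of $\bS$. The
energy per site is
\[
\mathcal E(\omega)=\frac12\sum_\delta\omega(S^2-\bS_0\cdot\bS_\delta)
+\frac g2\int\tr(Q\,d\mu)-\frac{2\pi}3gS(S+1)-\bB\cdot\omega(\bS).
\]
By a ground state we mean a limit of translation invariant finite-volume ground
states. Along the corresponding volumes $E\ge\mathcal E(\omega)$, as one sees
by cutting off the nonnegative singular part of $Q$ near $k=0$.

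\paragraph{Two magnons.}
Let $\varepsilon(k)=\sum_\delta(1-\cos k\cdot\delta)$, so that
$S\varepsilon=\mathcal Dk^2+O(k^4)$. The same letter denotes the corresponding
lattice operator. Put
\[
\cL=\varepsilon-\frac{1}{2S}1_\cN .
\]
If $u(0)=0$, then $\langle u,\cL u\rangle$ is the sum of $|u(x)-u(y)|^2$ over
bonds, those at the origin having weight $1-1/2S\ge0$. There is a unique cubic
covariant, traceless, symmetric $D'$ supported on $\cN$ such that
$\phi_0=\varepsilon^{-1}(D+D')$ satisfies $D'=1_\cN\phi_0/2S$, that is,
$\cL\phi_0=D$. Indeed, this is a finite linear system, and $\phi_0(0)=0$ by
symmetry. A solution of the homogeneous system decays and has
$\langle\phi_0,\cL\phi_0\rangle=0$, so it vanishes. By symmetry
$\hat D'=O(k^2)$.

Given a right-handed frame $(\be_1,\be_2,\bn)$, put
$\be=(\be_1+i\be_2)/\sqrt2$ and write
\[
\bS_x=(S-N_x)\bn+\sqrt S(\bar\be a_x+\be a_x^\dagger),\qquad
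\sigma=1-(\hat k\cdot\bn)^2=2|\be\cdot\hat k|^2 .
\]
Then $[a_x,a_x^\dagger]=1-N_x/S$ and $a_x^\dagger a_x=N_x-N_x(N_x-1)/2S$. Let
$|\bn\rangle$ be the fully polarized state and $\langle\cdot\rangle_\bn$ its
expectation. For a matrix $M$ write $\be M\be=\sum e_aM_{ab}e_b$. Define
\begin{align}
E_2(\bn)&=-\frac{g^2S}{4}\langle\be\phi_0\be,\cL\,\be\phi_0\be\rangle,\label{E2}\\
I(\beta)&=\frac12\int_{\mathbb R^3}\Big[\sqrt{(k^2+\beta)(k^2+\beta+\sigma)}
-k^2-\beta-\frac\sigma2+\frac{\sigma^2}{8k^2}\Big]\frac{d^3k}{(2\pi)^3},\nonumber\\
E_{5/2}(B)&=(4\pi gS)^{5/2}\,\mathcal D^{-3/2}\,I(B/4\pi gS).\nonumber
\end{align}
The function $I$ is continuous. At $\beta=0$ the radial integral is
$\frac2{15}\sigma^{5/2}$, and $\sigma^{5/2}$ has angular mean $5\pi/32$. Hence
$I(0)=1/(192\pi)$.

\paragraph{Completing squares.}
Let $R=\ln^2(1/g)$ and $\kappa=R\sqrt g$. Let $\chi_{[a]}(k)$ be a fixed
function of $|k|/a$, equal to $1$ for $|k|\le a$ and to $0$ for $|k|\ge2a$,
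with $\chi_{[a]}^{1/2}$ and $(1-\chi_{[a]})^{1/2}$ smooth. Put
\[
\chi=\chi_{[\kappa]},\qquad\chi_1=\chi\,(1-\chi_{[\eta\sqrt g]}),\qquad
\hat\phi=g(1-\chi)(Q+\hat D')/\varepsilon .
\]
Then $\sum_x\phi(x)=0$. A dyadic decomposition in $k$ gives, for lattice
differences and every $p$,
\begin{equation}
|\nabla^m\phi(x)|\lesssim g\langle x\rangle^{-1-m}\langle\kappa x\rangle^{-p}.
\label{ker}
\end{equation}

Fix a bond $(0,\delta)$. Let $h=S^2-\bS_0\cdot\bS_\delta\ge0$, let $P$ project
on its kernel, and set $h^{-1/2}=0$ on that kernel. Put
$\Delta=\bS_\delta-\bS_0$, $\Phi=\phi*\Delta$ and
$\vartheta=\phi(0)-\phi(\delta)$. Then $\Phi'=\Phi-\vartheta\Delta$ involves no
spin of the bond. Define
\[
V=\tfrac12\Delta\cdot\Phi+V',\qquad
V'=\frac1{2S}\bS_0\cdot\vartheta\bS_\delta-\frac S2\tr\vartheta .
\]
We have $P\Delta P=0$. The bond operator
$V''=\frac12\Delta\cdot\vartheta\Delta+V'$ has $\langle V''\rangle_\bn=0$ for
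all $\bn$, so $PV''P=0$. Hence $PVP=0$, and with
$X=\frac12h^{-1/2}V(1+P)$ and $L=h^{1/2}+X$,
\begin{equation}
V=h^{1/2}X+X^\dagger h^{1/2},\qquad h+V=L^\dagger L-X^\dagger X. \label{sq}
\end{equation}
Here $X=G\cdot\Phi'+X'$, where $G=\frac14h^{-1/2}\Delta(1+P)$ and $X'$ is a
bond operator of norm $O(|\vartheta|)$. This construction applies to any even,
real, symmetric kernel in place of $\phi$.

Let $|0\rangle$ be the bond polarized along $\bn$, and
$|1\rangle=(a_\delta^\dagger-a_0^\dagger)|0\rangle/\sqrt2$. Then
$h|1\rangle=2S|1\rangle$, $\Delta|0\rangle=\sqrt{2S}\,\be|1\rangle$ and
\[
ha_0^\dagger a_\delta^\dagger|0\rangle
=\big[(2S-1)a_0^\dagger a_\delta^\dagger-Sa_0^{\dagger2}-Sa_\delta^{\dagger2}\big]|0\rangle,
\qquad V''|0\rangle=-\tfrac12(\be\vartheta\be)\,ha_0^\dagger a_\delta^\dagger|0\rangle .
\]
Therefore
\begin{equation}
G|0\rangle=\tfrac12\be|1\rangle,\qquad
X|0\rangle=\tfrac12|1\rangle\,\be\cdot\Phi'
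-\tfrac12(\be\vartheta\be)\,h^{1/2}a_0^\dagger a_\delta^\dagger|0\rangle .
\label{vac}
\end{equation}
Since $\be\phi(0)\be=0$, it follows that
\begin{equation}
\frac12\sum_\delta\langle X^\dagger X\rangle_\bn
=\frac S4\langle\be\phi\be,\cL\,\be\phi\be\rangle
=-E_2(\bn)-S\int(2\chi-\chi^2)\frac{(\pi g\sigma)^2}\varepsilon+O(g^2\kappa^3).
\label{XXn}
\end{equation}

Now insert $gQ=\varepsilon\hat\phi+g\chi(Q+\hat D')-g\hat D'$ in $\mathcal E$.
This gives
\begin{equation}
\mathcal E+\bB\cdot\omega(\bS)=\frac12\sum_\delta\omega(h+V)+\cM+\omega(\mathcal R)
+O\Big(g\int\chi\varepsilon\tr d\mu\Big), \label{dec}
\end{equation}
\[
\cM=2\pi g\int\chi\,\hat k\cdot d\mu\,\hat k\ge0,\qquad
\mathcal R=-\frac12\sum_\delta\big[V'+g\bS_0\cdot D'(\delta)\bS_\delta\big]-\frac{2\pi}3gS(S+1).
\]
Since $\vartheta=-g\phi_0(\delta)+4\pi g/3Z+O(g\kappa^3)$, the choice of $D'$
makes $\mathcal R$ the sum of a constant, an $O(g)$ multiple of
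$\sum_\delta h$, and an operator of norm $O(g\kappa^3)$. Evaluating (\ref{dec})
in $|\bn\rangle$ gives
$\langle\mathcal R\rangle_\bn=-\frac{2\pi}3gS^2-\pi gS\int\chi\sigma+O(g\kappa^5)$.

\paragraph{Local alignment.}
Regard each spin as $2S$ symmetrized spins $1/2$, called constituents, with
transpositions $\tau_{ij}$. For $x\ne y$,
$S^2-\bS_x\cdot\bS_y=\frac14\sum_{i\in x,j\in y}(1-\tau_{ij})^2$. Let
$\bar h=\max_\delta\omega(h)$. Writing $\tau_{ij}$ as a product of neighboring
transpositions gives
\begin{equation}
|1-\tau_{ij}|_\omega\lesssim\bar h^{1/2}|x-y|\qquad(i\in x,\ j\in y).\label{move}
\end{equation}
For a real scalar kernel with $\sum f=0$ this implies
\begin{equation}
\sum_a|f*S^a|_\omega^2\lesssim\|f\|_2^2+\bar h\sum_{x,y}|f(x)f(y)|\,|x-y|^2.\label{var}
\end{equation}
Hence $|X|^2_\omega+|\Phi^a|_\omega^2\lesssim g^2+R^{-4}\bar h$, and the error
in (\ref{dec}) is $O(g\kappa^5+g\bar h)$. Use $h+V\ge h/2-2X^\dagger X$ and
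compare with the state polarized along $\bn_0=\bB/B$ (any direction if $B=0$).
Every ground state then satisfies
\begin{equation}
\bar h+B\rho\lesssim g^2,\qquad\rho=\omega(S-\bn_0\cdot\bS). \label{apr}
\end{equation}

Up to Eq.~(\ref{main}) we assume only that $\bar h\lesssim g^2$. An operator is
\emph{local} if it acts within a fixed distance of the origin. A local operator
is \emph{null} if it annihilates the vectors symmetric in the constituents of
its support. By (\ref{move}), a null $Y$ has $|Y|_\omega\lesssim g\|Y\|$. If $j$
is the total spin of a cube of side $\ell$ and $j_0$ its maximum, then
$j_0(j_0+1)-j(j+1)=\sum_{x\ne y}(S^2-\bS_x\cdot\bS_y)$, so
\begin{equation}
\omega(j_0-j)\lesssim j_0\,g^2\ell^2. \label{def}
\end{equation}

\medskip\noindent{\bf Lemma 1.} {\it Given a unit vector $\bn_0$, there is a
probability measure $\varpi$ on the sphere such that
$\rho\ge S\int(1-\bn_0\cdot\bn)\,d\varpi-O(g^{4/3})$ and
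\[
\Big|\omega(Y)-\int\langle Y\rangle_\bn\,d\varpi\Big|\lesssim\|Y\|\,(gd+g^{5/9})
\]
for every $Y$ acting on boundedly many sites within distance $d$ of the origin.}

\medskip\noindent{\it Proof.} Take a centered cube with $\ell=g^{-4/9}$, and let
$j_0\mathbf m$ be its spin operator. It suffices to treat products of Pauli
matrices of distinct constituents. Move these to random places in the cube. By
(\ref{move}), this replaces each matrix by a component of $\mathbf m$, with
error $O(gd+g\ell+1/j_0)$.

In each multiplet $1$ and $j_0\mathbf m$ have the coherent-state upper symbols
$1$ and $(j+1)\bn$ \cite{lieb}. So the coherent-state isometry intertwines
$\mathbf m$ with multiplication by $j\bn/j_0$, with squared error at most
$[j(j+1)-2j^2+j^2]/j_0^2\le1/j_0$. Sample $(j,\bn)$ from the resulting
distribution. Keep $\bn$ with probability $j/j_0$, replace it by $\bn_0$
otherwise, and let $\varpi$ be the law of the outcome. The second claim follows
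from (\ref{def}). The first follows from
$j_0-(j+1)\bn_0\cdot\bn\ge j(1-\bn_0\cdot\bn)-1$. \hfill$\square$

\paragraph{The negative square.}
Put $\nu^2=\frac12\sum_\delta|L|_\omega^2$. Let $\Theta=\sqrt g\,f_0*\bS$,
where $\hat f_0=\chi_{[3\kappa]}(1-\chi_{[\eta\sqrt g/4]})$.

\medskip\noindent{\bf Lemma 2.} {\it We have
$\omega(X^\dagger X)=\int\langle X^\dagger X\rangle_\bn\,d\varpi+O(R^{-2}\nu^2)+o(g^{5/2})$.
If $\nu=\tO(g^{5/4})$, then also $|\Theta^a|_\omega=\tO(g^{5/4})$.}

\medskip\noindent{\it Proof.} The vector operator $A=2G^\dagger h^{1/2}$ is
null, and $\Delta=A+A^\dagger$. Thus $\Phi=\Psi+\Psi^\dagger$ with
$\Psi=\phi*A$. Let $\psi=\max_a|\Psi^a|_\omega$. We suppress vector indices,
and $M$ denotes local operators of norm $O(1)$.

For real kernels $f,f'$,
\begin{equation}
[(f*A)_0,(f'*A)_x^\dagger]=\sum_yf(-y)\,(T_y+T_y'). \label{com}
\end{equation}
Here $T_y,T'_y$ act near $y$, $\|T_y\|\lesssim|\nabla^2f'(x-y)|$, and $T_y'$ is
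null with norm $\lesssim\max_{|y'-y|\le|\delta|}|f'(x-y')|$. To see this, write
$A^\dagger=\Delta-A$. Commutators of two $A$'s are null. The part of
$(f'*\Delta)_x$ on the bond at $y$ is a multiple of $\bS_y+\bS_{y+\delta}$ plus
a second difference of $f'$ times $\Delta_y$. The commutator of $A_y$ with
$\bS_y+\bS_{y+\delta}$ is again a component of $A_y$, hence null.

Let $Y$ be a finite sum of terms $M\Phi$, $\Phi M$, $gM$. We claim that on the
dyadic shell $\Sigma_r=\{|k|\asymp1/r\}$, for $1\lesssim r\lesssim g^{-1/2}$,
\begin{equation}
\mu_Y(\Sigma_r)\lesssim\sqrt R\,g^2/r+\psi^2. \label{shell}
\end{equation}
It suffices to bound $|f*Y|_\omega^2$ when $\sum f=0$ and
$|f(x)|\lesssim r^{-3}\langle x/r\rangle^{-6}$. Since $[\Psi,M]$ is local with
norm $O(g)$, only three cases occur.

For $Y=M\Psi$ the bound is immediate. For $Y=gM$, (\ref{move}) shows that,
outside a bounded set of $x$, $\omega(M_0^\dagger M_x)$ is a constant plus
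$O(g|x|)$. Hence $|f*Y|^2_\omega\lesssim g^2(r^{-3}+gr)\lesssim g^2/r$. For
$Y=\Psi^\dagger M$, commute $\Psi_0$ through $\Psi_x^\dagger$. Using
$|\Psi_0M_x|_\omega\lesssim\psi+g/\langle x\rangle$, (\ref{com}) and
(\ref{ker}), we get
\[
|\omega(M_0^\dagger\Psi_0\Psi_x^\dagger M_x)|
\lesssim(\psi+g/\langle x\rangle)^2+\sqrt R\,g^2/\langle x\rangle+g^3/\kappa .
\]
The last term comes from the $T'_y$ that commute with $M_x$, and the middle one
from the other terms of (\ref{com}). Summing against $f$ twice proves
(\ref{shell}).

Now $A=2G^\dagger L-2G^\dagger X$, so
$\mu_A(\Sigma_r)\lesssim\nu^2+\sqrt Rg^2/r+\psi^2$. On $\Sigma_r$ we have
$|\hat\phi|\lesssim gr^2$, and only $r\lesssim1/\kappa$ occur. Summing over
shells gives $\psi^2\lesssim R^{-4}(\nu^2+\sqrt Rg^2\kappa+\psi^2)$, and the
last term can be absorbed. By the Cauchy--Schwarz inequality on each shell,
\begin{equation}
|\omega(\Psi^\dagger Y)|\lesssim\sum_rgr^2\big(\nu^2+\sqrt Rg^2/r\big)
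\lesssim R^{-2}\nu^2+R^{-1/2}g^{5/2}. \label{PY}
\end{equation}

The operator $X^\dagger X$ is a sum of terms $g^2M$, $gM\Phi$, their adjoints,
and $\Phi M\Phi$. We compare each with its $\varpi$-average in polarized
states. Lemma 1 handles $g^2M$.

For $gM\Phi$ put $U=\phi*\bS$ and $M'=M_{-\delta}-M_0$. In any translation
invariant state $M\Phi$ and $M'U$ have equal expectations. If $P'$ symmetrizes
the support of $M'$, then $P'M'P'=0$. So $M'=M_1^\dagger+M_2$ with $M_1,M_2$
null, and $M'U=M_1^\dagger U+UM_2+[M_2,U]$. The first two terms vanish in
polarized states. In $\omega$ they are
$O(g|U|_\omega)=O(R^{-3}g^{3/2})$ by (\ref{var}). The third is local with norm
$O(g)$, and Lemma 1 applies. After multiplication by $g$ all errors are
$o(g^{5/2})$.

Finally,
\[
\Phi M\Phi=\Psi^\dagger M\Phi+M\Phi\Psi+[\Psi,M]\Phi+M[\Psi,\Phi].
\]
The first two terms vanish in polarized states and obey (\ref{PY}). The third
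is of type $gM\Phi$. The fourth is a sum of operators acting near $0$ and $y$,
with norms $\lesssim g^2\langle y\rangle^{-3}\langle\kappa y\rangle^{-6}$. For
it Lemma 1 gives the error $O(g^3/\kappa+\sqrt Rg^{23/9})=o(g^{5/2})$.

If $\nu=\tO(g^{5/4})$, the bound on $\mu_A$ gives
$|f_0*A|_\omega=\tO(g^{5/4})$. The same holds for the adjoint, because the
expectation of (\ref{com}) is
$\lesssim\|f_0\|_2\|\nabla^2f_0\|_2+g\|f_0\|_2^2=\tO(g^{5/2})$. So it holds for
$f_0*\Delta$, for every $\delta$. Since $g\lesssim\varepsilon$ on the support
of $\hat f_0$, it holds for $\Theta$. \hfill$\square$

\medskip
Combining (\ref{sq}), (\ref{XXn}), (\ref{dec}) and the two lemmas, we obtain
the identity on which both bounds rest:
\begin{equation}
\mathcal E(\omega)=-\frac{2\pi}3gS^2-\bB\cdot\omega(\bS)+\int E_2\,d\varpi
+(1+O(R^{-2}))\,\nu^2+\cM+c_\kappa+o(g^{5/2}), \label{main}
\end{equation}
\[
c_\kappa=S\int\Big[(2\chi-\chi^2)\frac{(\pi g\sigma)^2}\varepsilon-\pi g\chi\sigma\Big].
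\]
Up to $O(g^2\kappa^3)$, the constant $c_\kappa$ does not depend on the
direction $\bn$ used in $\sigma$.

\paragraph{Lower bound.}
Let $\omega$ be a ground state, $E_*=\min_\bn[E_2(\bn)-S\bB\cdot\bn]$, and
$\zeta=1-CR^{-2}$ with $C$ large. Put $b=0$ if $B\le g^{5/4}$ (weak field) and
$b=B/S$ otherwise (strong field). In a weak field Lemma 1 gives
$\bB\cdot\omega(\bS)\le S\int\bB\cdot\bn\,d\varpi+o(g^{5/2})$. In a strong
field it gives
\[
\int E_2\,d\varpi\ge E_2(\bn_0)-O(g^2\sqrt\rho+g^{8/3})
\ge E_2(\bn_0)-R^{-2}B\rho-o(g^{5/2}).
\]
In both cases
\begin{equation}
\mathcal E\ge-\frac{2\pi}3gS^2+E_*+\zeta(\nu^2+Sb\rho)+\cM+c_\kappa-o(g^{5/2}).
\label{low}
\end{equation}
The upper bound, proved independently below, therefore implies
$\nu^2+b\rho=\tO(g^{5/2})$. It remains to show that
\begin{equation}
\zeta(\nu^2+Sb\rho)+\cM+c_\kappa\ge E_{5/2}(Sb)-O(\eta g^{5/2})-o(g^{5/2}).
\label{goal}
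\end{equation}
We do this in three steps.

\emph{Step 1: localization.} Take a centered cube $\Omega$ of side $g^{-0.52}$,
with maximal spin $j_0$. Let $N_\bn=\sum_{x\in\Omega}(S-\bn\cdot\bS_x)$,
$N_*=\lceil g^{-7/8}\rceil$, $\Gamma(N)=(1-N/N_*)_+$ and
$\Gamma_\bn=\Gamma(N_\bn)$. In a strong field let $\lambda$ be the unit mass at
$\bn_0$. In a weak field let it be uniform on the sphere, with mass
$(2j_0+1)/\sum_{N\ge0}\Gamma(N)^2$. Then in the multiplet $j=j_0-m$,
\[
\int\Gamma_\bn^2\,d\lambda=\frac{2j_0+1}{2j+1}\,
\frac{\sum_{N\ge m}\Gamma(N)^2}{\sum_{N\ge0}\Gamma(N)^2}\in[1-3m/N_*,\,1].
\]
In both cases $\int\Gamma_\bn^2\,d\lambda\le1$ and
$\int1(N_\bn\le2N_*)\,d\lambda\lesssim1$. By (\ref{def}) or (\ref{apr}),
$\int\omega(\Gamma_\bn^2)\,d\lambda\ge1-O(g^{0.06})$.

If $Y$ is independent of $\bn$ and changes each $N_\bn$ by a bounded amount,
commuting it through $\Gamma_\bn$ gives
\begin{equation}
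\Big(\int|Y\Gamma_\bn|_\omega^2\,d\lambda\Big)^{1/2}\le|Y|_\omega+O(\|Y\|/N_*).
\label{loc}
\end{equation}
For $X$, $\Phi$, $\Theta$ and, in a strong field, $\sqrt b\,a$, the norm is
$\tO(g^{1/2})$ and the error is $\tO(g^{11/8})$. The same error holds for $L$
on bonds inside $\Omega$, where $h$ commutes with $\Gamma_\bn$.

Let $W\ge0$ be a Schwartz function scaled to length $\ell'=g^{-0.51}$, with
$\sum W=1$ and $\hat W$ supported in $|k|\le1/\ell'$. For operators that may
depend on $\bn$, define
\[
\av Y=\int\sum_xW(x)\,\omega(\Gamma_\bn Y_x\Gamma_\bn)\,d\lambda,\qquad
|Y|_*=\av{Y^\dagger Y}^{1/2}.
\]
Bonds not inside $\Omega$ contribute less than any power of $g$.

Call a field $\Xi=c*\Theta$ \emph{slow} if
$|c(x)|\le w(x)=\tO(g^{3/2})\langle\sqrt g\,x\rangle^{-6}$ uniformly in $\bn$.
Let $q=1-|0\rangle\langle0|$ on the bond. For slow $\Xi$,
\begin{equation}
|\Xi|_*=\tO(g^{5/4}),\qquad|q|_*\lesssim g^{5/16},\qquad
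|q\,\Xi|_*=\tO(g^{5/4+5/16}). \label{gain}
\end{equation}
The first bound follows from (\ref{loc}) and Lemma 2. The second follows from
$\sum_xq_x\le2N_\bn$, the sum running over bonds in $\Omega$. For the third,
the Cauchy--Schwarz inequality gives
\[
|q\,\Xi|_*^2\lesssim\|w\|_1\sum_y\int\omega\Big(\Gamma_\bn\Theta_y
\Big[\sum_xW(x)w(x-y)q_x\Big]\Theta_y\Gamma_\bn\Big)d\lambda .
\]
On the range of $\Theta_y\Gamma_\bn$ the bracket is
$\lesssim N_*\max_xW(x)w(x-y)$. The sum of this over $y$ is
$\tO(N_*g^{3/2})=\tO(g^{5/8})$, and (\ref{loc}) finishes the proof of
(\ref{gain}).

\emph{Step 2: test fields.} Let $s(k)\ge0$ solve
\begin{equation}
(\varepsilon+b)\Big(s+\frac{\sigma s^2}{4\zeta}\Big)+2\pi g\sigma(1-\chi)s=4\pi g\chi_1,
\label{ric}
\end{equation}
and put $\hat\xi=s\,\hat k\hat k^T$. This symbol is supported in
$\eta\sqrt g\le|k|\le2\kappa$, and its derivatives of order $m$ are
$\tO(g^{-m/2})$. Put $\Xi=\xi*\Delta$ and $U_\xi=\xi*\bS$. Let $\Lambda$ be the
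Hermitian scalar field obtained from $\bS$ by the symbol
$i\sqrt{2\pi g\chi_1}\,\hat k$. The fields $\Xi$, $\sqrt g\,U_\xi$ and
$\Lambda$ are slow, and $\cM\ge|\Lambda|^2_\omega$. By (\ref{loc}), up to
$o(g^{5/2})$,
\[
\nu^2\ge\frac12\sum_\delta|L|_*^2,\qquad Sb\rho\ge b\,|\be\cdot\bS|_*^2,\qquad
\cM\ge|\Lambda|_*^2 .
\]

Construct $V_\xi,V'_\xi,X_\xi$ from $\xi$ as in (\ref{sq}). Expanding
$|\zeta L+X_\xi|_*^2\ge0$ gives
\[
\zeta|L|_*^2\ge-\av{\tfrac12\Delta\cdot\Xi+V'_\xi}
-2\operatorname{Re}\av{X_\xi^\dagger X}-\zeta^{-1}|X_\xi|_*^2 .
\]
We have $\xi(0)-\xi(\delta)=\tO(g^{5/2})$ and
$\sum|\nabla\xi||\nabla\phi|=\tO(g^{5/2})$. So, up to $\tO(g^{5/2})$ in norm,
$X_\xi=G\cdot\Xi$, and the components of $\Xi$ commute with each other, with
$\Phi'$ and with bond operators.

A bond operator $M$ with $\langle0|M|0\rangle=0$ equals $qM+(1-q)Mq$. Move $q$
next to $\Xi$ and use (\ref{gain}) and $|\Phi'|_*\lesssim g$. The commutator
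$[\Xi,\Phi']$ arises only together with a factor $q$. Hence
$\av{\Xi M\Phi'}$, $g\av{\Xi M}$ and $\av{\Xi M\Xi}$ are all
$\tO(g^{41/16})=o(g^{5/2})$. By (\ref{vac}) we may therefore replace
\[
X_\xi^\dagger X\to\tfrac14(\be\cdot\Xi)^\dagger(\be\cdot\Phi),\qquad
X_\xi^\dagger X_\xi\to\tfrac14(\be\cdot\Xi)^\dagger(\be\cdot\Xi).
\]
By the bound on $|q|_*$, we may also replace $\frac12\sum_\delta V'_\xi$ by its
polarized value $-\frac S4\int\varepsilon\sigma s$.

In a strong field we also expand
$b\,|\zeta\,\be\cdot\bS+\frac12\be\cdot U_\xi|_*^2\ge0$. Apart from terms acting
on site $0$ alone, its cross term is $\zeta b$ times
$\frac12U_\xi\cdot(\bS-S\bn)+\frac12(\bn\cdot U_\xi)N_0$. The last product is
negligible by (\ref{gain}), since $b|q|_*^2\lesssim b\rho=\tO(g^{5/2})$. Also
$\sum_xW(x)(U_\xi)_x=0$, because the Fourier supports are disjoint. Replacing
the one-site terms by their polarized values, we get
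\[
\zeta b\,|\be\cdot\bS|_*^2\ge-b\,\av{\tfrac12U_\xi\cdot\bS-\tfrac S4\textstyle\int\sigma s}
-\frac b{4\zeta}|\be\cdot U_\xi|_*^2-o(g^{5/2}).
\]
Altogether,
$\zeta(\nu^2+Sb\rho)+\cM\ge\operatorname{Re}\av{\mathcal Q}
+\av{\frac S4\int(\varepsilon+b)\sigma s}-o(g^{5/2})$, where
\begin{align*}
\mathcal Q=\Lambda^2&-\frac12\sum_\delta\Big[\frac12\Delta\cdot\Xi
+\frac12(\be\cdot\Xi)^\dagger(\be\cdot\Phi)
+\frac1{4\zeta}(\be\cdot\Xi)^\dagger(\be\cdot\Xi)\Big]\\
&-b\Big[\frac12U_\xi\cdot\bS+\frac1{4\zeta}(\be\cdot U_\xi)^\dagger(\be\cdot U_\xi)\Big].
\end{align*}

\emph{Step 3: cancellation.} Each product in $\mathcal Q$ has a factor whose
symbol is supported where $\chi_1$ is. Under the sum with $W$, the other factor
may be convolved with $f_0*f_0$ without change. So $\mathcal Q$ becomes a sum of
products of two slow fields. Translating $\Theta^a_y\Theta^{a'}_{y'}$ by $-y$
costs $\tO(g^{5/2}|y|/\ell')$, by (\ref{loc}) and the smoothness of $W$. Thus,
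up to $\tO(g^{5/2+0.01})$, $\av{\mathcal Q}$ depends only on the total symbol
of $\mathcal Q$ as a translation invariant form in $\bS$.

Here $\hat\phi$ may be replaced by $4\pi g(1-\chi)\hat k\hat k^T/\varepsilon$,
since the difference produces $g$ times a slow field. The total symbol is then
\[
\hat k\hat k^T\Big[2\pi g\chi_1-(\varepsilon+b)\Big(\frac s2+\frac{\sigma s^2}{8\zeta}\Big)
-\pi g\sigma(1-\chi)s\Big],
\]
which vanishes by (\ref{ric}). We are left with
$\frac S4\int(\varepsilon+b)\sigma s+c_\kappa$, which we split into three
regions.

On $\kappa\le|k|\le2\kappa$, (\ref{ric}) gives
$(\varepsilon+b)s=4\pi g\chi-4\pi^2g^2\sigma(2\chi-\chi^2)/\varepsilon+O(R^{-2}g^2/\varepsilon)$.
The two integrands cancel, up to a total of $O(g^{5/2}/R)$. On
$|k|\le2\eta\sqrt g$ they are $O(g+g^2/k^2)$ and contribute $O(\eta g^{5/2})$.
In between, setting $\zeta=1$ costs $O(g^{5/2}/R)$, and the integrand becomes
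\begin{equation}
\frac S2(\varepsilon+b)(\alpha-1)-\pi gS\sigma+\frac{S(\pi g\sigma)^2}\varepsilon,\qquad
\alpha=\Big(1+\frac{4\pi g\sigma}{\varepsilon+b}\Big)^{1/2}. \label{bog}
\end{equation}
This is $O(\min(g^2/k^2,g^3/k^4))$. Scale $k$ by $(4\pi gS/\mathcal D)^{1/2}$.
By dominated convergence the integral is
$E_{5/2}(Sb)+O(\eta g^{5/2})+o(g^{5/2})$, uniformly in $\bn$ and $b$. This
proves (\ref{goal}). In a weak field $E_{5/2}(0)=E_{5/2}(B)+o(g^{5/2})$.

\paragraph{Upper bound.}
Now let $\bn$ attain $E_*$ and put $b=B/S$. Define
\[
\hat\gamma=-\tfrac12\be\hat\phi\be-\chi_1(\be\cdot\hat k)^2\,\frac{\ln\alpha}\sigma,\qquad
\hat u=\cosh|\hat\gamma|,\qquad\hat v=\hat\gamma\,\frac{\sinh|\hat\gamma|}{|\hat\gamma|}.
\]
The kernel $\gamma$ obeys (\ref{ker}) with $\sqrt g$ in place of $\kappa$, so
$\|\gamma\|_1\lesssim1$ and $\|\gamma\|_2^2\lesssim g^{3/2}$. Up to
$\tO(g^{3/2})$, $\gamma(0)=0$ and $\gamma(\delta)=\frac12\be\vartheta\be$. Let
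$\gamma'$ be $\gamma$ with its value at $0$ removed, and
\[
|t\rangle=e^{t\mathcal G}|\bn\rangle,\qquad
\mathcal G=\frac12\sum_{x,y}\gamma'(x-y)a_x^\dagger a_y^\dagger-\text{h.c.},\qquad0\le t\le1 .
\]
The trial state $\omega$ is the one at $t=1$. Since $\gamma$ decays faster than
any power, Lieb--Robinson bounds \cite{nos} show that $\omega$ exists in
infinite volume, is the limit of its periodic analogues, and has decaying
correlations. So $\mu$ has no atom at $0$ beyond that of the mean, and the
periodic energies converge to $\mathcal E(\omega)$. Hence
$E\le\mathcal E(\omega)$.

Write $|Y|_t=\|Y|t\rangle\|$, $d_x^\dagger=(\gamma'*a^\dagger)_x$ and
$z_x=1-N_x/S$. For $x\neq0$,
\[
[a_0,\mathcal G]=z_0d_0^\dagger,\qquad
[a_0a_x,\mathcal G]=\gamma(x)z_0z_x+z_0d_0^\dagger a_x+z_xd_x^\dagger a_0,
\]
and $[a_0^2,\mathcal G]=(2z_0-1/S)d_0^\dagger a_0$. Also
$[d_0,d_0^\dagger]\le\|\gamma\|_2^2$. Gronwall's inequality gives first
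$|a_0|_t\lesssim g^{3/4}$. Next, with $y(t)=\sup_x|a_0a_x-t\gamma'(x)|_t$, we
have $|d_0a_x|_t+|d_0^\dagger a_x|_t\lesssim y(t)+g^{3/2}$. A second
application gives
\begin{equation}
|a_0a_x-t\gamma'(x)|_t\lesssim g^{3/2}. \label{pair}
\end{equation}
Since $N_0$ is a bounded operator times $a_0$, the nonlinear terms
$N_0d_0^\dagger$ and $N_0d_0$ in the equations for $a_0$ and $a_0^\dagger$ are
$O(g^{3/2})$. Solving the linear equations, whose kernels are bounded in
$\ell^1$, we find up to $\tO(g^{3/2})$ in norm
\begin{equation}
e^{-\mathcal G}a_xe^{\mathcal G}|\bn\rangle=(v*a^\dagger)_x|\bn\rangle,\qquad
e^{-\mathcal G}a_x^\dagger e^{\mathcal G}|\bn\rangle=(u*a^\dagger)_x|\bn\rangle .
\label{lin}
\end{equation}
Equation (\ref{pair}) also gives
$|f*N|^2_\omega\lesssim g^{3/2}\|f\|_2^2+g^3\|f\|_1^2$. This makes the
longitudinal parts of all fields below negligible.

Split the trial vector according to the number of magnons on a bond. By
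(\ref{pair}), the part with two or more is
$\gamma(\delta)a_0^\dagger a_\delta^\dagger$ times the part with none, up to
$O(g^{3/2})$. On the one-magnon part,
$h^{1/2}=\sqrt S\,|1\rangle\langle0|(a_\delta-a_0)$. With (\ref{lin}) this
shows $\bar h\lesssim g^2$, so (\ref{main}) applies.

On the parts with at least one magnon, $X$ contributes
$\lesssim|\Phi'a_0|_\omega+|\Phi'a_\delta|_\omega+g^{7/4}\lesssim g^{7/4}$,
again by (\ref{pair}). On the part with none it is given by (\ref{vac}). The
two-magnon terms of $h^{1/2}$ and $X$ cancel, leaving
\[
|L|_\omega\le\big|\sqrt S(a_\delta-a_0)+\tfrac12\be\cdot\Phi\big|_\omega+\tO(g^{3/2}).
\]

Take $\bn_0=\bn$ in Lemma 1. Then $\rho=\int|\hat v|^2+o(g^{3/2})$ and
$\int E_2\,d\varpi=E_2(\bn)+O(g^{8/3})$. By parity of the magnon number,
$\omega(\bS)=(S-\rho)\bn$. In $\cM$, split off the part with cutoff
$\chi_{[\eta\sqrt g/2]}$. There $\hat\gamma=0$, and bounding $\hat k\hat k^T$
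by $1$ shows that this part is $O(\eta g^{5/2})+o(g^{5/2})$. The rest has a
smooth symbol. With $\mathbf w=\bar\be\hat v+\be\hat u$, (\ref{lin}) now gives
\[
\nu^2+B\rho+\cM\le S\int\Big[\varepsilon\big|\hat v+\tfrac12\be\cdot\hat\phi\mathbf w\big|^2
+b|\hat v|^2+2\pi g\chi|\hat k\cdot\mathbf w|^2\Big]+O(\eta g^{5/2})+o(g^{5/2}).
\]

On $|k|\ge2\kappa$ the bracket is $O(g^3/k^4)$ and contributes $O(g^{5/2}/R)$.
On $\kappa\le|k|\le2\kappa$ we have
$\hat\gamma=-2\pi g(\be\cdot\hat k)^2/\varepsilon+O(R^{-4})$, and the bracket is
\[
(\chi^2-2\chi)(\pi g\sigma)^2/\varepsilon+\pi g\chi\sigma+O(gR^{-4}).
\]
This cancels the corresponding part of $c_\kappa$ up to $O(g^{5/2}/R)$. The
ball $|k|\le2\eta\sqrt g$ contributes $O(\eta g^{5/2})$. In between,
$e^{2|\hat\gamma|}=\alpha$, and the bracket is
\[
\tfrac14(\varepsilon+b)(\alpha+\alpha^{-1}-2)+\pi g\sigma/\alpha
=\tfrac12(\varepsilon+b)(\alpha-1).
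\]
Adding $c_\kappa$, we recover (\ref{bog}). The same estimates give
$\nu^2\lesssim Rg^{5/2}$, so $R^{-2}\nu^2$ is negligible in (\ref{main}). The
two bounds agree, and letting $\eta\to0$ proves the following.

\medskip\noindent{\bf Theorem 1.} {\it On the sc, bcc and fcc lattices, for
every $S\ge1/2$ and uniformly in $|\bB|\le B_0g$,
\[
E(\bB)=-\frac{2\pi}3gS^2+\min_{|\bn|=1}\big[E_2(\bn)-S\bB\cdot\bn\big]
+\frac{(4\pi gS)^{5/2}}{\mathcal D^{3/2}}\,I\Big(\frac B{4\pi gS}\Big)+o(g^{5/2}).
\]}

\section{Results}

From now on $(x,y,z)$ are the coordinates of a site and $r$ is its distance
from the origin. Put $p_E=x^2-y^2$, $p_T=2xy$, $f_i=p_i/r^5$, and
\begin{equation}
\cA_i=\langle f_i,\cL^{-1}f_i\rangle
=\sup_{u(0)=0}\big[2\langle f_i,u\rangle-\langle u,\cL u\rangle\big],\qquad i=E,T.
\label{vp}
\end{equation}
The supremum runs over finitely supported $u$, or over their closure in the
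energy norm. The function $\be D\be$ splits into two inequivalent cubic
representations, generated by $f_E$ and $f_T$. Using
$2\sum_a|e_a|^4=1-(n_1^2n_2^2+n_2^2n_3^2+n_3^2n_1^2)$ and restoring $J$, we
find from (\ref{E2})
\begin{gather}
E_2(\bn)=K_0+K_1(n_1^2n_2^2+n_2^2n_3^2+n_3^2n_1^2),\nonumber\\
K_0=-\frac{9g^2S}{16J}(\cA_E+\cA_T),\qquad K_1=\frac{9g^2S}{16J}(\cA_E-\cA_T).
\label{K}
\end{gather}
Replacing $\cL$ by $\varepsilon$ gives the spin-wave constant of
Refs.~\cite{tess,syr}.

Formula (\ref{K}) holds in any unit of length. To find the sign of $K_1$ we
take neighbors of type $(1,0,0)$, $(1,1,1)$, $(1,1,0)$ for sc, bcc, fcc. We use
the classical sums \cite{ji}, in units of the neighbor distance:
$\sum r^{-4}<16.54$ (sc), $\sum r^{-6}<12.26$ (bcc), $\sum r^{-6}<14.46$ (fcc).

\paragraph{Upper bounds on $\cA_i$.}
In (\ref{vp}) we may take $u$ with the symmetry of $f_i$. Let $c_a=\cos k_a$.
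Then $\hat u$ is divisible by a trigonometric polynomial $P$, which is
$\sin k_1\sin k_2$ for (sc, $T$), $c_1^2-c_2^2$ for (bcc, $E$), and $c_1-c_2$
for (fcc, $E$). With $\varphi=P/\varepsilon$, the usual ground-state
substitution gives
\[
\langle u,r^2u\rangle=\int|\nabla\hat u|^2\ge\int\frac{-\nabla^2\varphi}\varphi|\hat u|^2,\qquad
\frac{-\nabla^2\varphi}\varphi=\frac{-\nabla^2P}P+\frac{2\nabla P\cdot\nabla\varepsilon}{P\varepsilon}
+\frac{\nabla^2\varepsilon}\varepsilon-\frac{2|\nabla\varepsilon|^2}{\varepsilon^2}.
\]
There are no boundary terms at the zeros of $\varepsilon$, where $\hat u$
vanishes quadratically.

For sc put $y_a=2(1-c_a)/\varepsilon$, so that $\sum y_a=1$. The last
expression equals
\[
6/\varepsilon+1-2(y_1+y_2)+2\textstyle\sum y_a^2\ge6/\varepsilon+3y_3^2 .
\]
Its first three terms are $4$, $32/\varepsilon-4$, $24/\varepsilon-3$ for bcc,
and $1$, $32/\varepsilon-2$, $24/\varepsilon-2$ for fcc. On both lattices
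$|\nabla\varepsilon|^2\le\varepsilon(16-\varepsilon)$. For bcc this reads
$\sum_{\rm cyc}(1-c_1^2)c_2^2c_3^2\le1-c_1^2c_2^2c_3^2$, and for fcc the
difference is $16\sum_{a<a'}\sin^2k_a\sin^2k_{a'}$. So the expression is at
least $24/\varepsilon-1$.

Inverting these operator inequalities gives, in the stated sectors,
$\varepsilon\ge6/r^2$ for sc and $\varepsilon\ge24/(r^2+1)$ for bcc and fcc.
The functions vanish on $\cN$ in the first two cases. In the third,
$\sum_\cN f_E^2=1/4$. Hence
\begin{equation}
6\cA_T\le\sum\frac{p_T^2}{r^8}\quad\text{(sc)},\qquad
24\cA_E\le\sum\Big(\frac{p_E^2}{r^8}+\frac{p_E^2}{r^{10}}\Big)+\frac{3}{56S}1_{\rm fcc}
\quad\text{(bcc, fcc)}. \label{hardy}
\end{equation}

On average over a cubic orbit, $p_T^2\le\frac49r^4$,
$p_T^2z^2\le\frac4{27}r^6$ and $2p_E^2+3p_T^2=\frac43r^4$. For sc this gives
$\cA_T\le\frac2{27}(16.54-6)<0.79$. Now take $u=\operatorname{sgn}p_E$ times
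$0.2$, $0.06$, $0.05$ on the shells $r^2=1,2,4$, and zero elsewhere. Then
(\ref{vp}) gives $\cA_E\ge1.819-0.921>0.89$. So $K_1>0$ on sc.

\paragraph{Lower bound on $\cA_T$ for bcc and fcc.}
Let $u=p_T/r^3$ and $\beta=u\,(\varepsilon u/24-f_T)$. The first shells give the
following finite sums.
\begin{center}\small
\begin{tabular}{rrrrr|rrrrr}
\multicolumn{5}{c|}{bcc}&\multicolumn{5}{c}{fcc}\\
$r^2$&sites&$\sum p_T^2$&$\sum p_E^2$&$\sum\beta$&$r^2$&sites&$\sum p_T^2$&$\sum p_E^2$&$\sum\beta$\\\hline
3&8&32&0&$-0.0701$&2&12&16&8&$-0.1700$\\
4&6&0&64&0&4&6&0&64&0\\
8&12&256&128&$-0.0056$&6&24&288&144&$0.0059$\\
11&24&608&1024&$0.0116$&8&12&256&128&$-0.0086$\\
12&8&512&0&$-0.0067$&10&24&288&1168&$0.0049$\\
16&6&0&1024&0&12&8&512&0&$-0.0002$\\
&&&&&14&48&3136&1568&$-0.0011$\\
&&&&&16&6&0&1024&0
\end{tabular}
\end{center}
Subtracting these shells from the classical sums shows that
$\Sigma=\sum_{r^2>16}r^{-6}$ is below $0.0165$ (bcc) and $0.032$ (fcc).

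To bound $\beta$ farther out, take $x,y>0$ and give $\delta$ the probability
$(x+\delta_1)(y+\delta_2)/Zxy$. Let $t$ be the relative change of $r^2$ in this
step, so that $\varepsilon u=Zu\,[1-\mathbb E(1+t)^{-3/2}]$. The moments
$r^{2m}\mathbb Et^m$ for $m=1,2,3$ are
\[
7,\quad4r^2+41,\quad68r^2+16z^2+207\ \ \text{(bcc)};\qquad
\tfrac{14}3,\quad\tfrac{8r^2+52}3,\quad\tfrac{88r^2+8z^2+168}3\ \ \text{(fcc)}.
\]
The function $(1+t)^{-1/2}$ lies above its cubic Taylor polynomial, and
$t^4/(1+t)\ge2at^2-a^2(1+t)$ for every $a$. Hence
\[
(1+t)^{-3/2}\ge1-\tfrac32t+\tfrac{15}8t^2-\tfrac{35}{16}\big[t^3-2at^2+a^2(1+t)\big].
\]
With $a=4|\delta|^2/3r^2$ this gives
$\beta\le p_T^2r^{-10}(C_1+C_2z^2/r^2)$, where $(C_1,C_2)=(12.3,\,11.7)$ for
bcc and $(8.1,\,3)$ for fcc. By the orbit averages,
\[
\sum_{r^2>16}\Big(\beta+\frac{p_E^2}{r^{10}}\Big)\le\frac49\Big(C_1+\frac{C_2}3\Big)\Sigma
<0.119\ \text{(bcc)},\quad0.130\ \text{(fcc)}.
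\]

Insert $(1+\frac161_\cN)\,u/24$ in (\ref{vp}). No two sites of $\cN$ with
$u\ne0$ are adjacent, so
\[
24\cA_T\ge\sum\frac{p_T^2}{r^8}-\sum\beta
-\sum_\cN\Big(\frac\beta3+\frac{p_T^2}{36r^8}\Big)+\frac{49}{864S}1_{\rm fcc}.
\]
The last term is at least the last term of (\ref{hardy}). With
$Y=\sum(p_T^2-p_E^2)/r^8$, the table gives
\begin{equation}
24(\cA_T-\cA_E)\ge\begin{cases}Y+0.082-0.074-0.119&\text{(bcc)},\\
Y+0.197-0.351-0.130&\text{(fcc)}.\end{cases}\label{diff}
\end{equation}
The first number collects the tabulated $\beta$ and the sum over $\cN$, and the
second is the tabulated part of $\sum p_E^2/r^{10}$.

The polynomial $\mathcal H=p_T^2-p_E^2=-\operatorname{Re}(x+iy)^4$ is harmonic.
Write $r^{-8}=\frac16\int_0^\infty t^3e^{-tr^2}dt$ and apply Poisson summation
for $t<1/2$:
\[
Y=\sum\frac{\mathcal H}{r^8}\,w(r^2/2)
+\frac{\pi^{3/2}}{96v}\sum_{\mathbf G}\mathcal H(\mathbf G)\int_0^{1/2}t^{-5/2}e^{-\mathbf G^2/4t}dt,
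\qquad w(s)=e^{-s}\sum_{m=0}^3\frac{s^m}{m!}.
\]
The cell volume is $v=4$ (bcc) or $2$ (fcc). The nonzero reciprocal vectors lie
in $\pi\mathbb Z^3$, with $\mathbf G^2\ge2\pi^2$ or $3\pi^2$ respectively. So
the second term is at most
$\frac{(2\pi)^{3/2}}{96v}\sum|\mathbf G|^4e^{-\mathbf G^2/2}<0.011$ in modulus.
In the first term the tabulated shells give more than $0.1657$ (bcc) and
$0.3447$ (fcc). The other shells give at most $18w(9)\Sigma<0.39\,\Sigma$ in
modulus. Hence $Y>0.148$ (bcc) and $Y>0.321$ (fcc), and both lines of
(\ref{diff}) exceed $0.03$. We have proved the following.

\medskip\noindent{\bf Theorem 2.} {\it For every $S\ge1/2$, $K_1>0$ on the sc
lattice, and $K_1<0$ on the bcc and fcc lattices. The easy axes are
$\langle100\rangle$ in the first case and $\langle111\rangle$ in the other two.}

\paragraph{Consequences.}
At $B=0$ the derivation of (\ref{low}) discards the nonnegative term
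$\int(E_2-\min E_2)\,d\varpi$, which must therefore be $o(g^{5/2})$. By
Lemma 1, every limit of ground states as $g\to0$ is a mixture of states fully
polarized along the easy axes.

For $g^{3/2}\ll B\le B_0g$ the minimum in Theorem 1 equals
$E_2(\bB/B)-SB+O(g^4/B)$. So (\ref{K}) is the whole dependence of the energy on
the direction of the field, up to $o(g^{5/2})$. For $B=4\pi gS\beta$ with fixed
$\beta>0$, concavity in $B$ lets us differentiate the expansion. The
magnetization along the field is then
$S-(4\pi gS/\mathcal D)^{3/2}I'(\beta)+o(g^{3/2})$. This proves the zero-point
reduction predicted in Ref.~\cite{hp} at fixed spin.

The anisotropy also persists at low temperature. Set $J=1$ and let $H_0$ be the
exchange part of $H$. Each of the three lattices contains $\mathbb Z^3$ as a
spanning subgraph. On $\mathbb Z^3$ the free energy per site of $H_0$ is
$O(T^{5/2})$ as $T\to0$ \cite{cgs}. Write $H=(H-\tau H_0)+\tau H_0$, and bound
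the first term below by Theorem 1 with $J=1-\tau$. The free energy per site
$F_T$ then satisfies
\[
0\le E-F_T\le O(\tau g^2+\tau^{-3/2}T^{5/2})+o(g^{5/2}).
\]
For $T\ll g^{4/5}$ choose $\tau=Tg^{-4/5}$. The error is $o(g^2)$, so $F_T$ has
the same leading anisotropy (\ref{K}).

The vanishing of the anisotropy at $T=0$ in Ref.~\cite{ap} thus reflects the
Ising restriction, which excludes the creation of magnon pairs. Our method does
not reach temperatures of order $J$, where the approximation of Ref.~\cite{ap}
is meant to apply. It also does not prove long-range order at fixed $g$ in zero
field.

\end{document}
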